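\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\trim}{trim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tight Bounds for Chasing Positive Bodies\\ with Small and Large Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the competitive ratio of chasing positive bodies in $\ell_1^n$ when packing constraints may be violated by a factor $1+\eps$. For every fixed $\gamma>0$, the ratio is $\Theta(\min\{n,\sqrt{n\log(1/\eps)}\})$ for $\eps\le n^{-1/2-\gamma}$ and $\Theta(\eps^{-1}\log n)$ for $\eps\ge n^{-1/2+\gamma}$. Between these ranges our bounds differ by a factor $O(\log n)$. The previous bounds, due to Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS}, were polynomially far apart for small slack: at $\eps=1/n$, they placed the ratio between $\Omega(\sqrt n)$ and $O(n)$. Our result shows that it is $\Theta(\sqrt{n\log n})$, and that the ratio becomes linear only when the slack is exponentially small. The lower bound for small slack builds on an idea of Christianson~\cite{Chr}, who realized a recursive hard instance in low dimension by letting all calls at one level share their coordinates. We let the slack set the depth of the recursion and use the remaining dimension to widen each level. The matching algorithm keeps each coordinate between the mean and a trimmed mean of a distribution underlying the functional Steiner point.
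\end{abstract}

\section{Introduction}

We study the problem of \emph{chasing positive bodies} in $\R^n$. An algorithm starts at $x_0=0$ and receives, one at a time, nonempty sets
\[
 K_t=\{x\in\R_+^n: C^tx\ge\one,\ P^tx\le\one\},\qquad t=1,2,\ldots,
\]
where $C^t$ and $P^t$ are nonnegative matrices. Their rows are the \emph{covering} and \emph{packing} constraints. The algorithm has a \emph{slack} $\eps\in(0,1]$: on receiving $K_t$, it must move to a point $x_t$ of
\[
 K_t^{1+\eps}=\{x\in\R_+^n: C^tx\ge\one,\ P^tx\le(1+\eps)\one\}.
\]
Its cost is $\alg=\sum_t\norm{x_t-x_{t-1}}_1$. Positive weights on the coordinates give an equivalent problem, because rescaling coordinates preserves the form of the constraints.

Write $\opt$ for the least movement of a trajectory that starts at $0$ and lies in $K_t$ itself at every time $t$. We are interested in the optimal competitive ratio
\[
 R(n,\eps)\coloneqq\inf_{\text{online algorithms}}\ \sup_{K_1,K_2,\ldots}\frac{\E[\alg]}{\opt},
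\]
where the supremum is over finite sequences and the algorithm may be randomized.

The problem was introduced by Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS}. It extends online covering~\cite{BN}, and it contains the fractional versions of fully dynamic set cover, load balancing, matching, and spanning tree problems, with movement playing the role of recourse; see \cite{BBLS,FKLS} for applications. It is also a relaxed special case of convex body chasing~\cite{FL}, for which a finite ratio was obtained in \cite{BLLS} and ratio $O(n)$ in \cite{AGGT,Sel}. Bhattacharya et al.\ gave an algorithm with ratio $O(\eps^{-1}\log(d/\eps))$, where $d\le n$ bounds the number of nonzero entries in a covering constraint. Together with their lower bound \cite[Theorems 1.1 and 1.2]{BBLS}, this gives
\begin{equation}\label{eq:known}
 \Omega\Bigl(\max\Bigl\{\min\Bigl\{\frac{1}{\eps\sqrt{\log(1/\eps)}},\sqrt n\Bigr\},\ \log n\Bigr\}\Bigr)
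 \le R(n,\eps)\le O\Bigl(\min\Bigl\{\frac{\log(n/\eps)}{\eps},\ n\Bigr\}\Bigr).
\end{equation}
For $\eps$ polynomially smaller than $n^{-1/2}$, these bounds are a polynomial factor apart. As noted in \cite{BBLS}, once $\eps=O(\log n/n)$ the best known algorithm is the one for general convex bodies, which makes no use of the slack.

The term $\sqrt n$ in \eqref{eq:known} comes from the lower bound for convex body chasing in~\cite{BKLLS}. Christianson~\cite{Chr} recently raised that bound to $\Omega(n)$, in every norm, for algorithms without slack. This suggests that the upper bound in \eqref{eq:known} might be the truth. We show that for small slack neither side of \eqref{eq:known} is:

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that the following hold for all $n\ge2$ and $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\eps\le n^{-1/2}$, then
\[
 c\min\Bigl\{n,\sqrt{n\log\tfrac{e}{\eps\sqrt n}}\Bigr\}\le R(n,\eps)\le C\min\Bigl\{n,\sqrt{n\log\tfrac n\eps}\Bigr\}.
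\]
\item[(b)] If $\eps\ge n^{-1/2}$, then
\[
 c\,\eps^{-1}\log(en\eps^2)\le R(n,\eps)\le C\min\bigl\{\eps^{-1}\log n,\sqrt{n\log n}\bigr\}.
\]
\end{enumerate}
In particular, for fixed $\gamma>0$,
\[
 R(n,\eps)=\begin{cases}
 \Theta\bigl(\min\{n,\sqrt{n\log(1/\eps)}\}\bigr)&\text{if }\eps\le n^{-1/2-\gamma},\\[2pt]
 \Theta(\eps^{-1}\log n)&\text{if }\eps\ge n^{-1/2+\gamma}.
 \end{cases}
\]
\end{theorem}

Thus any polynomially small slack allows ratio $O(\sqrt{n\log n})$, for request sequences of any length and coefficients of any size, and a sublinear ratio is possible exactly when $\log(1/\eps)=o(n)$. Part (b) shows that, for large slack, the factors $1/\eps$ and $\log n$ in the bound of \cite{BBLS} are needed simultaneously. Our bounds do not match up to constants when $\eps=n^{-1/2\pm o(1)}$, where they can differ by a factor $O(\log n)$. We make no claim about running time.

\paragraph{Overview of the proof.}
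The lower bound in (a) starts from the main idea of \cite{Chr}. That paper maps the recursive instance of Bubeck, Coester, and Rabani~\cite{BCR} into a vector space by giving each \emph{level} of the recursion two coordinates. These vanish at both ends of every call, so all calls at that level can share them, and the dimension is proportional to the depth. Moreover, the coordinates expose the weight that a convex combination puts on each branch, so convex combinations do not help the algorithm.

Slack interferes with this plan. A point that splits its weight evenly at each of $r$ levels puts weight $2^{-r}$ on the innermost call, and slack allows such a small weight to be ignored. We therefore stop at depth $r\approx\log(1/(\eps\sqrt n))$ and give each level a shared block of $m\approx n/r$ coordinates. A call now has $m$ pairs of branches, and we store the weights on them in a Hadamard basis, as in the nested instance of \cite{BKLLS}. The offline solution sets all $m$ weights at once, at only $\sqrt m$ times the cost of setting one. Each level then adds $\Omega(\sqrt m)$ to the ratio, for a total of $\Omega(\sqrt{nr})$. Since we work in $\ell_1$, a simpler recursion than that of \cite{BCR} suffices. We describe it in Section~\ref{sec:recursion} and map it to positive bodies in Section~\ref{sec:map}. The lower bound in (b) is a counting argument, given in Section~\ref{sec:large}.

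The algorithm in Section~\ref{sec:alg} shows that deep recursion of this kind is the only obstacle. Sellke's functional Steiner point~\cite{Sel} is the mean endpoint of the offline optimum under a random linear perturbation. Positivity allows us to discard a different event of probability $\eps/(2n)$ in each coordinate and remain nearly feasible. We move a coordinate only when it leaves the range between this trimmed mean and the full mean. The analysis then chooses the discarded events so that the movements of the $n$ coordinates, which take place on unrelated time scales, add up like a random walk. Concentration of measure was used earlier to obtain ratio $O(\sqrt{n\log T})$ for $T$ requests in Euclidean space~\cite{BKLLS,AGGT,Sel}. In our setting neither the number of requests nor the range of scales is bounded.

\paragraph{AI use disclosure.}
This paper, including its proofs, was produced by an AI model. It has not been checked by a human referee.

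\section{The recursive construction}\label{sec:recursion}

We begin with a discrete instance, which has no geometry yet. As in \cite{KRR,BKRS,BCR}, recursive calls are issued on randomly chosen branches, and the offline solution gains by staying on the branch that is called less often.

\subsection{Calls and strategies}

Fix an integer $r\ge1$ and a power of two $m\ge1$. For $s=1,\ldots,r$, let
\[
 N_s=\lceil s^2/24\rceil,\qquad T_0=1,\qquad T_s=mN_sT_{s-1}.
\]
A level-$0$ call is a single \emph{round}. A level-$s$ call consists of $mN_s$ consecutive level-$(s-1)$ calls, its \emph{children}, and thus contains $T_s$ rounds. Each child carries a label $(j,\sigma)$. The index $j$ cycles through $1,\ldots,m$, so that each index is used $N_s$ times. The sign $\sigma\in\{\pm1\}$ is uniform and independent of all other signs. The whole instance is one level-$r$ call, with $T=T_r$ rounds.

A \emph{strategy} assigns a vector $\zeta\in\{\pm1\}^m$ to every call of level at least one. It determines an \emph{exposure} for each call. The level-$r$ call has exposure $1$. If a call has exposure $a$ and vector $\zeta$, then its child with label $(j,\sigma)$ has exposure
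\[
 a(1+\sigma\zeta_j)\in\{0,2a\}.
\]
In words, the strategy stands on branch $\zeta_j$ of the $j$th pair and waits whenever the other branch is called. The factor two is a normalization, which keeps the expected exposure equal to one for a strategy that cannot foresee the signs.

Consider a round. Let $a_s$ and $\zeta^s$ be the exposure and vector of the level-$s$ call containing it, and let $(j_s,\sigma_s)$ be the label of the level-$(s-1)$ call containing it. Summing the differences $a_{s-1}-a_s$ gives
\begin{equation}\label{eq:exposure}
 a_0=1+\sum_{s=1}^r\sigma_sa_s\zeta^s_{j_s},\qquad\text{where }0\le a_s\le2^{r-s}.
\end{equation}

\subsection{The offline strategy}

A strategy is charged $2a$ for each round of exposure $a$, and $2a\sqrt m\,T_{s-1}$ for each call of level $s\ge1$ and exposure $a$. These charges will become movement costs in the next section.

\begin{lemma}[Cost in hindsight]\label{lem:hindsight}
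There is a strategy, chosen with knowledge of all the signs, whose expected total charge is at most $48T/(r\sqrt m)$.
\end{lemma}

\begin{proof}
In a level-$s$ call, let $S_j$ be the sum of the $N_s$ signs of the children with index $j$, and choose $\zeta_j$ so that $\zeta_jS_j=-|S_j|$. If the call has exposure $a$, the exposures of its children sum to $a(mN_s-\sum_j|S_j|)$.

The total charge for a call and its descendants is its exposure times a function of its descendants' signs, and the exposure is independent of those signs. Let $c_sT_s$ be the expectation of this function at level $s$. Then $c_0=2$ and
\[
 c_sT_s=2\sqrt m\,T_{s-1}+m\bigl(N_s-\E|S_1|\bigr)c_{s-1}T_{s-1},
\]
that is,
\[
 c_s=\frac{2}{N_s\sqrt m}+\Bigl(1-\frac{\E|S_1|}{N_s}\Bigr)c_{s-1}.
\]
We show by induction that $c_s\sqrt m\le48/s$ for $s\ge1$. For $s\le4$ we have $N_s=1=|S_1|$, so $c_s\sqrt m=2$. For $s\ge5$ we have $s^2/24\le N_s\le s^2/12$. Since $\E S_1^2=N_s$ and $\E S_1^4\le3N_s^2$, H\"older's inequality gives $\E|S_1|\ge\sqrt{N_s/3}$, so $\E|S_1|/N_s\ge2/s$. Therefore
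\[
 c_s\sqrt m\le\frac{48}{s^2}+\Bigl(1-\frac2s\Bigr)\frac{48}{s-1}
 =\frac{48}{s}+\frac{48}{s^2}-\frac{48}{s(s-1)}\le\frac{48}s.\qedhere
\]
\end{proof}

\section{Mapping the construction into $\R_+^n$}\label{sec:map}

We now turn each round into two positive bodies. Although there are many calls, we use only $2mr+2$ coordinates.

\paragraph{Coordinates.}
Level $s\in\{1,\ldots,r\}$ receives one block $(p_s,q_s)\in\R_+^m\times\R_+^m$, shared by all level-$s$ calls. There are two further coordinates: $y$, which records the exposure of the current round, and a filler $f$. Put $M=m2^r$. Movement is measured in weighted $\ell_1$, with weight $1$ on $y$, weight $w_s=T_{s-1}/\sqrt m$ on each coordinate of block $s$, and weight $1/(2Mr\sqrt m)$ on $f$.

Let $h_1,\ldots,h_m\in\{\pm1\}^m$ be the pairwise orthogonal rows of a Hadamard matrix. For a point $x$, define the linear functions
\[
 \mu(x)=f+\sum_{s=1}^r\ip{\one}{p_s+q_s},\qquad
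 \psi_{s,j}(x)=\frac{\ip{h_j}{p_s-q_s}}{\sqrt m}.
\]

\paragraph{Requests.}
In a round with labels $(j_s,\sigma_s)_{s=1}^r$, the first request consists of the two constraints
\begin{equation}\label{eq:request}
 \mu(x)\le M,\qquad
 y+\frac{\mu(x)}{\sqrt m}-\sum_{s=1}^r\sigma_s\psi_{s,j_s}(x)\ge1+\frac M{\sqrt m}.
\end{equation}
The second request is the single constraint $y\le1/8$. In the covering constraint of \eqref{eq:request}, every block coordinate has coefficient $0$ or $2/\sqrt m$. After dividing each constraint by its right-hand side, both requests are therefore positive bodies.

\begin{lemma}[Offline cost]\label{lem:offline}
These requests satisfy $\E[\opt]\le49T/(r\sqrt m)$.
\end{lemma}

\begin{proof}
Take the strategy of Lemma~\ref{lem:hindsight}. Throughout a level-$s$ call with exposure $a$ and vector $\zeta$, let $p_s$ and $q_s$ be the positive and negative parts of
\[
 u_s=\frac a{\sqrt m}\sum_{j=1}^m\zeta_jh_j.
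\]
Orthogonality gives $\psi_{s,j}=a\zeta_j$ and $\norm{u_s}_1\le\sqrt m\norm{u_s}_2=am$. By \eqref{eq:exposure}, $\sum_s\norm{u_s}_1\le M$, so we can choose $f\ge0$ to make $\mu=M$. In each round, set $y=a_0$ for the first request and $y=0$ for the second. By \eqref{eq:exposure} again, both constraints in \eqref{eq:request} hold with equality.

Moving block $s$ from zero to its value in a call, and back to zero afterwards, costs at most $2w_sam=2a\sqrt m\,T_{s-1}$. Moving $y$ costs $2a_0$ per round. These are the charges in Lemma~\ref{lem:hindsight}. Finally, $f$ moves by at most $M$ at each of the $2T$ requests, at total cost at most $T/(r\sqrt m)$.
\end{proof}

An online algorithm need not stay at points that represent strategies, or even in their convex hull. The next lemma shows that this freedom and the slack together do not help it. It takes the place of the transportation estimate in \cite{Chr}.

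\begin{lemma}[Online cost]\label{lem:online}
If $\eps\sqrt m\,2^r\le1/4$, then every online algorithm has $\E[\alg]\ge T/2$.
\end{lemma}

\begin{proof}
By conditioning on its random choices, we may assume that the algorithm is deterministic. Let $x^\tau$ be its response to the first request of round $\tau$. Since $\mu(x^\tau)\le(1+\eps)M$ and $\eps M/\sqrt m\le1/4$, its $y$-coordinate is at least $\frac34+\sum_s\sigma_s\psi_{s,j_s}(x^\tau)$. The response to the second request has $y\le1/4$. Hence the movement of $y$ in this round costs at least
\begin{equation}\label{eq:round}
 \frac12+\sum_{s=1}^r\sigma_s\psi_{s,j_s}(x^\tau).
\end{equation}

Fix a level-$(s-1)$ call $H$ with label $(j,\sigma)$. Let $x^H$ be the algorithm's position just before the first request of $H$, and let $\beta_H$ be its cost for moving block $s$ while serving $H$. For each of the $T_{s-1}$ rounds $\tau$ in $H$,
\[
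 |\psi_{s,j}(x^\tau)-\psi_{s,j}(x^H)|\le\frac{\beta_H}{w_s\sqrt m}=\frac{\beta_H}{T_{s-1}}.
\]
Consequently,
\[
 \beta_H+\sum_{\tau\in H}\sigma\psi_{s,j}(x^\tau)\ge T_{s-1}\,\sigma\psi_{s,j}(x^H).
\]
The right-hand side has mean zero, because $x^H$ depends only on earlier requests and $\sigma$ is independent of them. Each movement of a block is counted in exactly one $\beta_H$. Adding these inequalities over all $s$ and $H$, and using \eqref{eq:round} for the cost of $y$, proves the lemma.
\end{proof}

Comparing the two lemmas, and leaving any additional coordinates unused, we obtain the following bound.

\begin{proposition}\label{prop:small}
Let $r\ge1$ and let $m$ be a power of two. If $2mr+2\le n$ and $\eps\sqrt m\,2^r\le1/4$, then $R(n,\eps)\ge r\sqrt m/98$.
\end{proposition}

\section{A family of instances for large slack}\label{sec:large}

When $\eps\ge n^{-1/2}$, there is no room for recursion. We instead run a halving argument over sparse vectors, using nested requests.

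\begin{proposition}\label{prop:large}
Let $m\ge1$ and $D\ge2^{20}$ be integers. If $mD\le n$ and $12\eps\sqrt m\le1$, then $R(n,\eps)\ge\sqrt m\,(\log_2D)/240$.
\end{proposition}

\begin{proof}
Replacing a randomized algorithm by its expected position preserves feasibility and does not increase its cost. We may therefore assume that the algorithm is deterministic and choose the requests adaptively.

Form $m$ disjoint groups of $D$ coordinates. A \emph{candidate} is a vector with one entry $1/m$ in each group and zeros elsewhere. The first request is $\{v\ge0:\ip\one v=1\}$, and each later request adds one covering constraint to the previous one. Let $\mathcal S$ be the set of candidates that are still feasible; initially $|\mathcal S|=D^m$. Put $\beta=1/(6\sqrt m)$, so that $\eps\le\beta/2$.

Suppose that $|\mathcal S|\ge2^{4m+1}D^{m/2}$, and let $x$ be the algorithm's position. Since $\norm x_1\le2$, the set $A=\{i:x_i>1/(2m)\}$ has at most $4m$ elements. At most $2^{4m}D^{m/2}$ candidates have more than half of their support in $A$. So at least half of the $v\in\mathcal S$ satisfy
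\[
 \norm{v-x}_2^2\ge\frac m2\cdot\frac1{4m^2}=\frac1{8m}\ge4\beta^2.
\]
For such a $v$ and a uniform $h\in\{\pm1\}^n$, the variable $Z=\ip h{v-x}$ is symmetric and has $\E Z^4\le3(\E Z^2)^2$. The Paley--Zygmund inequality, applied to $Z^2$, gives $\Pr[Z\ge\beta]\ge3/32$. Hence there is an $h$ for which at least a $1/32$ fraction of $\mathcal S$ satisfies
\[
 \ip{\one+h}v\ge1+\ip hx+\beta.
\]
The coefficients are nonnegative and the right-hand side is at least $\beta-\eps>0$, so this is a covering constraint, and we add it. The algorithm's next position $x'$ has $\ip\one{x'}\le1+\eps$. Therefore
\[
 \norm{x'-x}_1\ge\ip h{x'-x}\ge\beta-\eps\ge\frac1{12\sqrt m}.
\]

After $k$ such steps, $|\mathcal S|\ge D^m2^{-5k}$. Since $\log_2D\ge20$, another step is possible as long as $5k\le\frac m4\log_2D$. We can thus make at least $\frac m{20}\log_2D$ steps. A candidate that survives them all serves every request, so $\opt\le1$.
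\end{proof}

\section{An algorithm for small slack}\label{sec:alg}

We now prove the upper bound. Throughout this section, movement is unweighted, $T$ denotes the number of requests, and $\eta=\eps/(2n)$.

\subsection{Means and trimmed means}

For $\theta\in[-1,1]^n$, set $V_0(\theta)=0$ and
\[
 V_t(\theta)=\min\Bigl\{\sum_{\tau=1}^t\norm{v_\tau-v_{\tau-1}}_1-\ip\theta{v_t}\ :\ v_0=0,\ v_\tau\in K_\tau\text{ for }1\le\tau\le t\Bigr\}.
\]
This is the conjugate of the work function used in \cite{Sel}, and it depends only on the first $t$ requests. Since $|\ip\theta v|\le\norm v_1$,
\begin{equation}\label{eq:V}
 \Delta_t\coloneqq V_t-V_{t-1}\ge0,\qquad\sum_{t=1}^T\Delta_t=V_T\le2\,\opt
\end{equation}
at every $\theta$. The minimum is a linear program that is bounded below and whose feasible region does not depend on $\theta$. So $V_t$ is the minimum of finitely many affine functions of $\theta$, each with gradient in $-K_t$ when $t\ge1$. In particular, $V_t$ is Lipschitz, and $\xi_t\coloneqq-\nabla V_t$ lies in $K_t$ almost everywhere. Also $\xi_0=0$.

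From now on, $\theta$ has independent coordinates with density $\rho(u)=\frac{15}{16}(1-u^2)^2$ on $[-1,1]$, and $\E$ is the expectation over $\theta$. The logarithmic derivative $g(u)=\rho'(u)/\rho(u)=-4u/(1-u^2)$ is odd, and direct integration gives
\begin{equation}\label{eq:score}
 \E[g(\theta_i)^2]=\E|g'(\theta_i)|=10.
\end{equation}
Call a measurable function $\phi:[-1,1]^n\to[0,1]$ a \emph{cutoff} if $\E[1-\phi]\le\eta$. The \emph{trimmed mean} of a bounded function $X\ge0$ is
\[
 \trim(X)=\inf\{\E[\phi X]:\phi\text{ is a cutoff}\}\in\bigl[0,\E X\bigr].
\]

\paragraph{The algorithm.}
Set $z_0=0$. At time $t$, for each coordinate $i$, let $z_{t,i}$ be the point of the interval
\[
 \bigl[\trim(\xi_{t,i}),\ \E\,\xi_{t,i}\bigr]
\]
that is closest to $z_{t-1,i}$. Output $x_t=(1+\eps)z_t$. This is a deterministic online algorithm. Staying lazily between two moving bounds is a familiar device in one dimension~\cite{LWAT}; here positivity lets us apply it to each coordinate separately.

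\begin{lemma}[Feasibility]\label{lem:feasible}
For every $t\ge1$, we have $x_t\in K_t^{1+\eps}$.
\end{lemma}

\begin{proof}
We have $0\le z_t\le\E\,\xi_t$ coordinatewise, so $P^tz_t\le\one$. Let $c$ be a row of $C^t$, and let $\phi_1,\ldots,\phi_n$ be any cutoffs. Then
\[
 \sum_ic_i\,\E[\phi_i\xi_{t,i}]\ge\E\bigl[(\min_i\phi_i)\ip c{\xi_t}\bigr]\ge\E[\min_i\phi_i]\ge1-n\eta=1-\frac\eps2.
\]
Taking the infimum over each $\phi_i$ gives $\ip c{z_t}\ge1-\eps/2$. Finally, $(1+\eps)(1-\eps/2)\ge1$.
\end{proof}

\subsection{Upward runs}

Fix a coordinate $i$. Call time $a$ a \emph{reset} if $a=0$ or $z_{a,i}<z_{a-1,i}$. At a reset, $z_{a,i}=\E\,\xi_{a,i}$. Suppose that the coordinate increases after reset $a$ and before the next reset, if there is one, and let $b$ be the last time at which it does so. Then $z_{b,i}=\trim(\xi_{b,i})$. We call $I=\{a+1,\ldots,b\}$ a \emph{run}, with coordinate $i(I)=i$ and size $\delta_I=z_{b,i}-z_{a,i}>0$.

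Let $\mathcal I$ be the family of all runs, where runs of different coordinates count as different members. Runs of the same coordinate are disjoint, so each time lies in at most $n$ runs. The total upward movement of $z$ is $\Lambda\coloneqq\sum_{I\in\mathcal I}\delta_I$. Since $z_0=0$ and $z_T\ge0$, its downward movement is no larger, and
\begin{equation}\label{eq:Lambda}
 \alg\le2(1+\eps)\Lambda\le4\Lambda.
\end{equation}

\begin{lemma}[Size of a run]\label{lem:run}
Let $I$ be a run with coordinate $i$. For every Lipschitz cutoff $\phi$,
\[
 \delta_I\le\sum_{t\in I}\E\bigl[\Delta_t\bigl(\phi\,g(\theta_i)+\partial_i\phi\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
Write $I=\{a+1,\ldots,b\}$. By the definition of the trimmed mean, and because $\xi_{a,i}\ge0$,
\[
 \delta_I=\trim(\xi_{b,i})-\E\,\xi_{a,i}\le\E[\phi\,(\xi_{b,i}-\xi_{a,i})]=-\E[\phi\,\partial_i(V_b-V_a)].
\]
Integrate by parts in $\theta_i$. There is no boundary term, since $\rho(\pm1)=0$.
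\end{proof}

We are free to choose a different cutoff for each run, with knowledge of the entire input. To coordinate these choices, we order the runs so that each one has to take into account only a few others. Statements of the following kind are studied as fractional treedepth-fragility~\cite{DS}, and the proof uses the shifting technique~\cite{HM}.

\begin{lemma}[Ordering the runs]\label{lem:order}
There are a subfamily $\mathcal J\subseteq\mathcal I$ with $\sum_{I\in\mathcal J}\delta_I\ge\Lambda/2$ and a partial order $\preceq$ on $\mathcal J$ such that
\begin{enumerate}
\item[(i)] any two members of $\mathcal J$ that share a time are comparable;
\item[(ii)] for each $I\in\mathcal J$, at most $32n$ members $J$ satisfy $J\preceq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\Lambda>0$. Divide $[0,\Lambda)$ into consecutive half-open segments, one for each time $t$, whose length is the total size of the runs that end at $t$. Subdivide this segment so that each such run $I$ owns a piece of length $\delta_I$. Let $\hat I$ be the union of the segments of the times in $I$. It is an interval containing the piece owned by $I$, and $\sum_I|\hat I|\le n\Lambda$.

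Assign to $I$ the power of two $\ell_I\in[4n\delta_I,8n\delta_I)$, where negative exponents are allowed. Shift the grid of half-open dyadic intervals by a uniform element of $[0,\max_I\ell_I)$. Discard $I$ unless $\hat I$ lies in a single grid interval $Q_I$ of length $\ell_I$. The expected total size discarded is at most
\[
 \sum_I\delta_I\frac{|\hat I|}{\ell_I}\le\frac1{4n}\sum_I|\hat I|\le\frac\Lambda4.
\]
Fix a shift that discards no more than this.

For a remaining run $I$, let $k_I$ count the remaining runs $J$ with $Q_J\supseteq Q_I$. The owned pieces are disjoint, so, summing over remaining runs,
\[
 \sum_I\delta_Ik_I=\sum_J\ \sum_{I:\,Q_I\subseteq Q_J}\delta_I\le\sum_J\ell_J\le8n\Lambda.
\]
Discarding the runs with $k_I>32n$ thus removes size at most $\Lambda/4$. Let $\mathcal J$ be what is left.

Fix a linear order on $\mathcal J$. Put $J\preceq I$ if $Q_J\supsetneq Q_I$, or if $Q_J=Q_I$ and $J$ is no later than $I$ in this order. Then (ii) holds. If two runs share a time, they share the earlier of their two final times, whose segment has positive length. Their grid intervals therefore intersect and are nested, which proves (i).
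\end{proof}

\subsection{Charging the runs to the optimum}

\begin{proposition}\label{prop:upper}
Let $L=\log(4096n^3/\eps)$. On every input, the algorithm satisfies
\[
 \alg\le\min\bigl\{26n,\ 352\sqrt{nL}\bigr\}\cdot\opt.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:run} with $\phi\equiv1$ and sum over all runs. By \eqref{eq:V} and \eqref{eq:score},
\[
 \Lambda\le\E\Bigl[V_T\sum_i|g(\theta_i)|\Bigr]\le2\sqrt{10}\,n\cdot\opt.
\]
With \eqref{eq:Lambda}, this gives the first bound.

For the second, put $B=\sqrt{n/L}$ and $\lambda=5\sqrt{nL}$. Let $\bar g=\max\{-B,\min\{g,B\}\}$. This function is odd and Lipschitz, and
\begin{equation}\label{eq:clip}
 \E[\bar g(\theta_i)^2]\le10,\qquad\E|g(\theta_i)-\bar g(\theta_i)|\le10/B,\qquad|\bar g'|\le|g'|\ \text{ a.e.}
\end{equation}

\medskip\noindent\emph{Choosing the cutoffs.}
Take $\mathcal J$ and $\preceq$ from Lemma~\ref{lem:order}. For $J\in\mathcal J$ and $t\in J$, and for $I\in\mathcal J$, define
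\[
 S_{J,t}=\sum_{J'\preceq J:\ t\in J'}\bar g(\theta_{i(J')}),\qquad
 U_I=\max_{J\preceq I}\ \max_{t\in J}S_{J,t},\qquad
 \phi_I=\max\Bigl\{0,\min\Bigl\{1,2-\frac{U_I}\lambda\Bigr\}\Bigr\}.
\]
The runs in the sum $S_{J,t}$ all contain $t$, so their coordinates are distinct. Hence $S_{J,t}$ is a sum of at most $n$ independent centered variables, each bounded by $B$. Bernstein's inequality gives
\[
 \Pr[S_{J,t}>\lambda]\le\exp\Bigl(-\frac{\lambda^2}{2(10n+B\lambda/3)}\Bigr)\le e^{-L}.
\]
For fixed $J$, the index set of $S_{J,t}$ changes with $t$ only when one of at most $32n-1$ other runs begins or ends, so there are at most $64n$ different sums. Thus $U_I$ is a maximum of at most $2048n^2$ sums, and
\[
 \E[1-\phi_I]\le\Pr[U_I>\lambda]\le2048n^2e^{-L}=\eta.
\]
So $\phi_I$ is a Lipschitz cutoff. Since $\theta_i$ occurs at most once in each sum, we also have $|\partial_i\phi_I|\le|g'(\theta_i)|/\lambda$ almost everywhere.

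\medskip\noindent\emph{A bound at each time.}
We claim that, for every $t$ and every $\theta$,
\begin{equation}\label{eq:pointwise}
 \sum_{I\in\mathcal J:\ t\in I}\phi_I\,\bar g(\theta_{i(I)})\le2\lambda.
\end{equation}
The runs in this sum form a chain $I_1\prec\cdots\prec I_k$. Along it, $U_{I_j}$ is nondecreasing, so $\phi_{I_j}$ is nonincreasing. With the convention $\phi_{I_{k+1}}=0$, summation by parts turns the left-hand side of \eqref{eq:pointwise} into
\[
 \sum_{j=1}^k(\phi_{I_j}-\phi_{I_{j+1}})\,S_{I_j,t}.
\]
The coefficients are nonnegative and sum to at most one. If the $j$th coefficient is positive, then $\phi_{I_j}>0$, and so $S_{I_j,t}\le U_{I_j}<2\lambda$. This proves the claim.

\medskip\noindent\emph{Summing over time.}
Let $\omega(u)=|g(u)-\bar g(u)|+|g'(u)|/\lambda$. For a run $I\in\mathcal J$ with coordinate $i$, Lemma~\ref{lem:run} and $\Delta_t\ge0$ give
\[
 \delta_I\le\sum_{t\in I}\E\bigl[\Delta_t\bigl(\phi_I\,\bar g(\theta_i)+\omega(\theta_i)\bigr)\bigr].
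\]
Sum over $I\in\mathcal J$. At each time there is at most one run per coordinate, so \eqref{eq:pointwise} yields
\[
 \frac\Lambda2\le\sum_{t=1}^T\E\Bigl[\Delta_t\Bigl(2\lambda+\sum_{i=1}^n\omega(\theta_i)\Bigr)\Bigr]
 \le2\,\opt\cdot\Bigl(2\lambda+\frac{10n}B+\frac{10n}\lambda\Bigr)\le44\sqrt{nL}\cdot\opt.
\]
The middle inequality uses that \eqref{eq:V} holds at every $\theta$, followed by \eqref{eq:score} and \eqref{eq:clip}. Now \eqref{eq:Lambda} completes the proof.
\end{proof}

It remains to choose the parameters in the two lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in (a) follows from Lemma~\ref{lem:feasible} and Proposition~\ref{prop:upper}. When $\eps\ge n^{-1/2}$, we have $\log(n/\eps)=O(\log n)$, so the same results and the upper bound in \eqref{eq:known} give the upper bound in (b).

For the lower bound in (a), suppose first that $n\ge64$. Let $A=\log_2(1/(\eps\sqrt n))\ge0$, put
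\[
 r=\min\{\lfloor n/64\rfloor,\ \lfloor A\rfloor+1\},
\]
and let $m$ be the largest power of two not exceeding $n/(64r)$. Then $2mr+2\le n$ and
\[
 \eps\sqrt m\,2^r\le\eps\cdot\frac{\sqrt n}8\cdot2^{A+1}=\frac14.
\]
Proposition~\ref{prop:small} gives $R(n,\eps)\ge r\sqrt m/98\ge\sqrt{nr/128}\,/98$. This is the claimed bound, since $r\ge\min\{n/128,(A+1)/2\}$. If $n<64$, it suffices to note that a single covering request shows $R(n,\eps)\ge1$.

For the lower bound in (b), suppose first that $\eps\le2^{-10}$. Take $m=\lfloor2^{-20}\eps^{-2}\rfloor\ge2^{-21}\eps^{-2}$ and $D=\lfloor n/m\rfloor$. Since $n\eps^2\ge1$, we have $D\ge\max\{2^{20},\,2^{19}n\eps^2\}$, and Proposition~\ref{prop:large} gives $R(n,\eps)=\Omega(\eps^{-1}\log(en\eps^2))$. If $\eps>2^{-10}$, the claim follows from the $\Omega(\log n)$ term in \eqref{eq:known}, which holds for all $\eps\in(0,1]$.

Finally, if $\eps\le n^{-1/2-\gamma}$, then
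\[
 \log\frac1{\eps\sqrt n}\ge\frac{2\gamma}{1+2\gamma}\log\frac1\eps
 \qquad\text{and}\qquad
 \log\frac n\eps\le3\log\frac1\eps,
\]
so the bounds in (a) match. If $\eps\ge n^{-1/2+\gamma}$, then $\log(n\eps^2)\ge2\gamma\log n$, so the bounds in (b) match.
\end{proof}

\end{document}
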